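\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xr}{X^{\mathrm{rtt}}}
\newcommand{\Yr}{Y^{\mathrm{rtt}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
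\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Drinfeld presentation of orthosymplectic Yangians]{A short proof of the Drinfeld presentation\\ of orthosymplectic Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frassek and Tsymbaliuk which identifies the Drinfeld and RTT orthosymplectic super Yangians for every parity sequence. It needs no rank reduction, no results from super $A$-type, and no separate study of the Yangians of ranks one and two. We also show that one family of the defining relations is redundant, and that a cubic relation must be added for $\osp(1|2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}

A Yangian of classical type can be defined by the \emph{RTT relation}
\begin{equation}\label{RTT}
 R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v)
\end{equation}
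or by the current relations of Drinfeld~\cite{d}. One passes from the first definition to the second through the Gauss decomposition $T(u)=F(u)H(u)E(u)$. This method goes back to~\cite{df}. It was carried out for the Yangians of type $A$ in~\cite{bk}, of types $BCD$ in~\cite{jlm}, and of super $A$-type in~\cite{g,p,t}.

The orthosymplectic RTT Yangians were introduced in~\cite{aacfr}. Their Drinfeld presentation depends on a parity sequence. It was found for $\osp(1|2)$ in~\cite{acfr}, for $\osp(N|2m)$ with $N\geq3$ and the standard sequence in~\cite{m}, for $N=1$ in~\cite{mr}, and in general by Frassek and Tsymbaliuk~\cite[\S6]{ft}. The proof in~\cite{ft} constructs rank reduction embeddings, imports the super $A$-type theorem, computes all entries of $F,H,E$, and goes through twelve algebras of rank at most two. A nested induction over matrix positions then shows that the relations suffice. Hong and Tsymbaliuk~\cite{ht} have recently given a more conceptual construction of the embeddings. We know of no simplification of the other steps.

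\medskip
In this note these steps are replaced by three observations.

First, one can compare the Gauss decompositions of the two sides of~\eqref{RTT} in the first tensor factor only. For every diagonal current $h_a(u)$, this gives
\[
 L_a\,h_a(u)\,T(v)=T(v)\,h_a(u)\,U_a
\]
with $L_a$ lower triangular and $U_a$ upper triangular. All relations involving $h_a(u)$ follow at once, and their coefficients are ratios of the Gauss pivots of the numerical matrix $R(u)$.

Second, each quadratic relation among the upper triangular currents holds because the difference of its two sides supercommutes with the lower triangular currents.

Third, the sufficiency of the relations comes down to linear algebra. If a root splits into a sum of two positive roots in two different planes, then no new relation is needed in its weight.

\medskip
Several of our tools are old. The passage to associated graded algebras is from~\cite{bk}. The use of Cartan elements of degree one to raise modes goes back to~\cite{l}, and~\cite{ft} applies it to pairs of roots as we do in Step~2 of Proposition~\ref{current}. Cartan relations are written through multiplication operators as in~\cite{gtl}. Lemma~\ref{nosing} is the centralizer argument of~\cite{mno}. The proof of Proposition~\ref{cubic} ends with the same matrix identity as its counterpart in~\cite{ft}. Apart from the basic properties of the RTT algebra, our only input is Zhang's Serre presentation of $\osp(V)$~\cite{z}, on which the statement of the theorem is already built.

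\medskip
We prove both the extended and the non-extended theorems of~\cite{ft}, for all parity sequences. Their printed statements need two amendments. Three signs have to be changed, see Remarks~\ref{signs1} and~\ref{signs2}. For the single algebra $\osp(1|2)$, the cubic relation known from~\cite{acfr,mr} has to be included among the defining relations, and we show that the theorems fail without it. On the other hand, the ``additional'' relations of~\cite{ft} can be dropped.

\subsection{Outline}

The note is organized as follows.

\smallskip\noindent$\bullet$ Section~\ref{sec:lie} fixes the notation for $\osp(V)$ and presents its current superalgebra by generators and relations.

\smallskip\noindent$\bullet$ Section~\ref{sec:rtt} recalls the RTT Yangians and computes the pivots of the $R$-matrix.

\smallskip\noindent$\bullet$ Section~\ref{sec:rel} derives the relations among the Gauss currents.

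\smallskip\noindent$\bullet$ Section~\ref{sec:dr} defines the Drinfeld Yangians and proves the main results, Theorems~\ref{mainX} and~\ref{mainY}.

\smallskip\noindent$\bullet$ Appendix~\ref{app} shows that the cubic relation for $\osp(1|2)$ cannot be omitted.

\section{Orthosymplectic Lie superalgebras and their currents}\label{sec:lie}

This section contains the Lie-theoretic half of the proof.

\subsection{Setup and notations}

Let $V$ be a complex superspace of dimension $N|2m$ with a homogeneous basis $v_1,\dots,v_{N+2m}$. Put $a'=N+2m+1-a$, let $\bar a$ be the parity of $v_a$, and assume $\bar a=\overline{a'}$. Put $\ell=\lfloor N/2\rfloor+m$. The \emph{parity sequence}, formed by the parities of $v_1,\dots,v_\ell$, is arbitrary. Set $\sigma_a=(-1)^{\bar a}$. Set $\theta_a=1$ for $a\leq a'$ and $\theta_a=\sigma_a$ for $a>a'$. Square brackets denote supercommutators, and $\{x,y\}=xy+(-1)^{|x||y|}yx$.

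With $\sE_{ab}$ denoting the matrix units, $\fg=\osp(V)$ is spanned by
\[
 F_{ab}=\sE_{ab}-(-1)^{\bar a\bar b+\bar a}\theta_a\theta_b\,\sE_{b'a'}.
\]
We exclude $\mathfrak{so}_1$ and $\mathfrak{so}_2$, which have no roots. Let $\fh\subset\fg$ be the diagonal subalgebra and $\eps_a=-\eps_{a'}$ the weight of $v_a$. The form on $\fh^*$ is given by $(\eps_a,\eps_b)=\delta_{ab}\sigma_a$ for $a,b\leq\ell$. The roots are $\pm\eps_a\pm\eps_b$ for $a<b\leq\ell$, $\pm2\eps_a$ for odd $v_a$, and also $\pm\eps_a$ for $a\leq \ell$ if $N$ is odd. Each root space is spanned by one vector $x_\alpha$, and $[x_\alpha,x_{-\alpha}]\neq0$.

We speak of \emph{type $B$} if $N$ is odd, of \emph{type $C$} if $N$ is even and $v_\ell$ is odd, and of \emph{type $D$} if $N$ and $v_\ell$ are even. Type $B$ is called $B_0$ or $B_1$ according to the parity of $v_\ell$. The simple roots are
\[
 \alpha_i=\eps_{p_i}-\eps_{q_i}\quad(1\leq i\leq\ell),\qquad
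 (p_i,q_i)=\begin{cases}(\ell-1,\ell+1)&\text{if $i=\ell$ in type $D$},\\ (i,i+1)&\text{otherwise}.\end{cases}
\]
We write $|i|$ for the parity of $\alpha_i$, and $\Gamma^+$ for the set of nonzero sums of simple roots. The matrix $b_{ij}=(\alpha_i,\alpha_j)$ is invertible. An odd simple root is isotropic, except for $\alpha_\ell$ in type $B_1$, whose node is called \emph{black}. Finally, put $\lambda_i=\sigma_{q_i}$, except that $\lambda_\ell=-2$ in type $C$.

\subsection{Chevalley--Serre presentation}

With $(p,q)=(p_i,q_i)$, the elements
\[
 \se_i=\sigma_pF_{pq},\qquad \sff_i=\lambda_i^{-1}\sigma_qF_{qp},\qquad \xi_i=\sigma_pF_{pp}-\sigma_qF_{qq}
\]
satisfy
\begin{equation}\label{chev}
 [\xi_i,\xi_j]=0,\quad [\xi_i,\se_j]=b_{ij}\se_j,\quad[\xi_i,\sff_j]=-b_{ij}\sff_j,\quad[\se_i,\sff_j]=\delta_{ij}\xi_i .
\end{equation}
Let $\mathcal S$ be the set of Serre elements of~\cite{z}. These are multihomogeneous Lie polynomials in $x_1,\dots,x_\ell$. The standard ones are $[x_i,x_i]$ for $b_{ii}=0$, and, for $i\neq j$, the elements $[x_i,x_j]$ for $b_{ij}=0$ and $(\ad x_i)^{1-2b_{ij}/b_{ii}}x_j$ for $b_{ii}\neq0$. The others have degrees $3,4,6,7$ and are attached to the subdiagrams listed in~\cite[\S3.2.1]{z} and~\cite[\S2.4]{ft}. We only need the following property of $\mathcal S$.

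\begin{Thm}[\cite{z}]\label{zhang}
The Lie superalgebra $\fg$ is presented by the generators $\se_i,\sff_i,\xi_i$, the relations~\eqref{chev}, and the relations $S(\se_1,\dots,\se_\ell)=0=S(\sff_1,\dots,\sff_\ell)$ for $S\in\mathcal S$.
\end{Thm}

\subsection{The current superalgebra}

Let $\fL$ be the Lie superalgebra generated by $\se_{i,r},\sff_{i,r}$ of parity $|i|$ and even $\xi_{i,r}$, where $r\geq0$. Its relations are
\[
 [\xi_{i,r},\xi_{j,s}]=0,\quad[\xi_{i,r},\se_{j,s}]=b_{ij}\se_{j,r+s},\quad[\xi_{i,r},\sff_{j,s}]=-b_{ij}\sff_{j,r+s},\quad[\se_{i,r},\sff_{j,s}]=\delta_{ij}\xi_{i,r+s},
\]
together with the following relations and their copies for $\sff$:
\begin{gather}
 [\se_{i,r+1},\se_{j,s}]=[\se_{i,r},\se_{j,s+1}],\qquad S(\se_{1,0},\dots,\se_{\ell,0})=0\quad(S\in\mathcal S),\label{L2}\\
 (\ad\se_{1,0})^2\se_{1,s}=0\qquad\text{if }\fg=\osp(1|2).\label{L3}
\end{gather}

\begin{Prop}\label{current}
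The map $\pi\colon\fL\to\fg[z]$ which sends $\se_{i,r},\sff_{i,r},\xi_{i,r}$ to $\se_iz^r,\sff_iz^r,\xi_iz^r$ is an isomorphism.
\end{Prop}

\begin{proof}
Clearly $\pi$ is a surjective homomorphism. The algebra $\fL$ is graded by weight and by the degree $r$. By Theorem~\ref{zhang}, its degree zero part is $\fg$. The first four relations show that $\fL$ is the sum of the span of the $\xi_{i,r}$ and the two subalgebras generated by the $\se_{i,r}$ and by the $\sff_{i,r}$. By symmetry, it suffices to prove that $\pi$ is injective on each weight space $\fL_\gamma$ with $\gamma\in\Gamma^+$.

We use induction on the height of $\gamma$, height one being clear. For a positive root $\beta$ of smaller height, we may thus write $x_\beta z^r$ for the corresponding element of $\fL_\beta$. For $h=\sum t_i\xi_i\in\fh$, put $\partial_h=\sum t_i\ad\xi_{i,1}$. These derivations commute, and $\partial_h(x_\beta z^r)=\beta(h)x_\beta z^{r+1}$. The space $\fL_\gamma$ is spanned by the brackets $[\se_{i,r},x_\beta z^s]$ with $\alpha_i+\beta=\gamma$.

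\smallskip\noindent\emph{Step 1: $\gamma$ is a multiple of a simple root $\alpha_i$.}
By~\eqref{L2}, $w_{r+s}=[\se_{i,r},\se_{i,s}]$ depends only on $r+s$, and $\partial_hw_r=2\alpha_i(h)w_{r+1}$. If $i$ is not black, then $w_0=0$ in $\fg$, so all $w_r$ vanish and $\fL_\gamma=0$.

Let $i=\ell$ be black. The $\pi(w_r)$ are linearly independent, so it remains to show that $[w_r,\se_{\ell,s}]=0$. For $r=0$ this means $(\ad\se_\ell)^2\se_{\ell,s}=0$, which is~\eqref{L3} if $\ell=1$. If $\ell\geq2$, apply $\ad\sff_{\ell-1,s}$ to $(\ad\se_\ell)^3\se_{\ell-1}=0$. This gives $(\ad\se_\ell)^3\xi_{\ell-1,s}=0$, which is the required equality because $b_{\ell-1,\ell}\neq0$. Applying $\partial_h$ and using induction on $r$ gives the general case.

\smallskip\noindent\emph{Step 2: reduction of the other weights.}
Now $\alpha_i$ and $\beta$ are linearly independent whenever $\alpha_i+\beta=\gamma$. Choosing $h,h'\in\fh$ dual to them, we get $[\se_{i,r},x_\beta z^s]=\partial_h^r\partial_{h'}^s[\se_i,x_\beta]$. So $\fL_\gamma=0$ if $\gamma$ is not a root. If $\gamma$ is a root, then $\fL_\gamma$ is generated from $x_\gamma$ by the $\partial_h$.

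In the latter case, let $W\subset\fh^*$ be the annihilator of the subspace $\{h\mid\partial_hx_\gamma=0\}$. Applying $\pi$ shows that $\gamma\in W$. It suffices to prove that $W=\BC\gamma$. Indeed, $\fL_\gamma$ is then spanned by the $\partial_h^rx_\gamma$ for a single $h$ with $\gamma(h)=1$, and these have linearly independent images.

\smallskip\noindent\emph{Step 3: $W=\BC\gamma$.}
Suppose not. Call $\gamma=\alpha+\beta$ a \emph{splitting} if $\alpha,\beta$ are positive roots and $[x_\alpha,x_\beta]\neq0$. For any splitting,
\begin{equation}\label{split}
 \partial_h[x_\alpha,x_\beta]=\alpha(h)[x_\alpha z,x_\beta]+\beta(h)[x_\alpha,x_\beta z].
\end{equation}
Hence $W$ is the plane spanned by $\alpha$ and $\beta$, for every splitting, and the two brackets on the right are linearly independent. By~\eqref{L2}, the height of $\gamma$ is therefore at least three.

Write $x_\gamma=[\se_i,[\se_j,x_\nu]]$ with a positive root $\nu$. Then $\alpha_i\in W$. By the Jacobi identity, one of $[[\se_i,\se_j],x_\nu]$ and $[\se_j,[\se_i,x_\nu]]$ is nonzero. So $W$ contains $\nu$ or $\alpha_j$, and hence both. If $i\neq j$, it follows that $\gamma$ is a combination of $\alpha_i$ and $\alpha_j$. The roots of height at least three supported on two nodes are
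\[
 \alpha_{\ell-1}+2\alpha_\ell\ \text{ and }\ 2\alpha_{\ell-1}+2\alpha_\ell\ \text{ in type }B,\qquad 2\alpha_{\ell-1}+\alpha_\ell\ \text{ in type }C.
\]
The second one has the splitting $\gamma/2+\gamma/2$, which does not span a plane. The other two have root vectors $(\ad\se_\ell)^2\se_{\ell-1}$ and $(\ad\se_{\ell-1})^2\se_\ell$. So we may assume $i=j$ in all cases.

Thus $x_\gamma=[\se_i,x_\beta]$ with $x_\beta=[\se_i,x_\nu]$. Since $(\ad\se_i)^2\neq0$, we have $b_{ii}\neq0$. The list of roots shows that two roots differ by $3\alpha_i$ only if they are multiples of $\alpha_i$. Hence $[\se_i,x_\gamma]=0$. Applying $\ad\sff_{i,1}$, we get
\[
 [\xi_{i,1},x_\gamma]=\pm[\se_i,[\sff_{i,1},x_\gamma]]\in\BC\,[\se_i,x_\beta z].
\]
By~\eqref{split}, the left side is $b_{ii}[\se_iz,x_\beta]+(\alpha_i,\beta)[\se_i,x_\beta z]$. This contradicts the linear independence of the two brackets.
\end{proof}

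\section{RTT orthosymplectic Yangians}\label{sec:rtt}

Here we collect what is needed about the RTT algebra. The sources we quote use the standard parity sequence. The other sequences differ from it by a permutation of the basis of $V$.

\subsection{Definitions}

Define operators on $V\otimes V$ by
\[
 P(v_a\otimes v_b)=(-1)^{\bar a\bar b}v_b\otimes v_a,\qquad Q(v_a\otimes v_b)=\delta_{ba'}\theta_{a'}\sum_c\theta_c\,v_c\otimes v_{c'}.
\]
The matrix
\[
 R(u)=1-\frac Pu+\frac Q{u-\kappa},\qquad\kappa=\frac N2-m-1,
\]
satisfies the Yang--Baxter equation~\cite{aacfr}. For any superalgebra $\mathcal B$, we identify an even element $\sum(-1)^{\bar a\bar b+\bar b}\sE_{ab}\otimes y_{ab}$ of $\End V\otimes\mathcal B$ with the matrix $(y_{ab})$. Products then become ordinary matrix products.

The \emph{extended Yangian} $\Xr$ is generated by the coefficients of $t_{ab}(u)=\delta_{ab}+\sum_{r\geq1}t_{ab}^{(r)}u^{-r}$, of parity $\bar a+\bar b$, subject to~\eqref{RTT} for $T(u)=(t_{ab}(u))$. In components,
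\begin{multline}\label{RTTc}
 [t_{pq}(u),t_{ab}(v)]=\frac{(-1)^{\bar p\bar q+\bar p\bar a+\bar q\bar a}}{u-v}\big(t_{aq}(u)t_{pb}(v)-t_{aq}(v)t_{pb}(u)\big)
 -\frac{\delta_{ap'}}{u-v-\kappa}\sum_c(-1)^{\bar p+\bar p\bar q+\bar q\bar c}\theta_p\theta_c\,t_{cq}(u)t_{c'b}(v)\\
 +\frac{\delta_{bq'}}{u-v-\kappa}\sum_c(-1)^{\bar p\bar a+\bar q\bar a+\bar p\bar c}\theta_{q'}\theta_{c'}\,t_{ac'}(v)t_{pc}(u).
\end{multline}
This algebra is graded by weight, with $t_{ab}^{(r)}$ of weight $\eps_a-\eps_b$. The \emph{Yangian} $\Yr$ is the subalgebra fixed by all automorphisms $T(u)\mapsto\varphi(u)T(u)$, where $\varphi\in1+u^{-1}\BC[[u^{-1}]]$.

\subsection{PBW theorem}

Filter $\Xr$ by $\deg t^{(r)}_{ab}=r-1$, and let $\fa=\fg\oplus\BC\mathsf c$ with $\mathsf c$ central. The following result is known, see~\cite{aacfr} and~\cite[\S2]{mr}. We recall the standard argument, which follows~\cite{amr}.

\begin{Prop}\label{pbw}
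There is an isomorphism $U(\fa[z])\simeq\gr\Xr$ under which $(\sigma_aF_{ab}+\delta_{ab}\mathsf c)z^r$ is the leading term of $t_{ab}^{(r+1)}$.
\end{Prop}

\begin{proof}
By~\cite[Theorem~3.1]{aacfr}, $T(u-\kappa)T^t(u)$ is a scalar matrix with central coefficients, where $T^t(u)_{ab}=(-1)^{\bar a\bar b+\bar b}\theta_a\theta_bt_{b'a'}(u)$. The top degree parts of this identity and of~\eqref{RTTc} are the linear relations and the commutation relations of the elements $(\sigma_aF_{ab}+\delta_{ab}\mathsf c)z^r$. So we have a surjection $U(\fa[z])\to\gr\Xr$.

By the Yang--Baxter equation, $T(u)\mapsto\prod_{i=1}^n\big(1+\frac{y_i}{u-z_i}\big)R_{0i}(u-z_i)$ defines a homomorphism $\Xr\to(\End V[y,z])^{\otimes n}$. Filter the target by the degree in the $z_i$. The induced map on $U(\fa[z])$ is the $n$-th tensor power of a representation $\rho\colon\fa[z]\to\End V[y,z]$, which sends $\fg z^r$ onto $\fg z^r$ and $\mathsf cz^r$ to $yz^r$. Thus $\rho$ is injective and its image does not contain $1$. Take an element of order exactly $n$ in $U(\fa[z])$. Modulo tensors having a factor $1$, its image is the symmetrization of its symbol, which is nonzero.
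\end{proof}

\subsection{Gauss decomposition}

Write $T(u)=F(u)H(u)E(u)$, where $F(u)=(f_{ab}(u))$ is lower unitriangular, $H(u)=\diag(h_a(u))$, and $E(u)=(e_{ab}(u))$ is upper unitriangular. The coefficient of $u^{-r}$ in a series is marked by the superscript $(r)$. The coefficients of these entries have the same weights and leading terms as the corresponding $t_{ab}^{(r)}$. Put
\begin{equation}\label{currents}
 e_i(u)=e_{p_iq_i}(u),\qquad f_i(u)=f_{q_ip_i}(u),\qquad k_i(u)=h_{p_i}(u)^{-1}h_{q_i}(u).
\end{equation}
Let $\mathcal A^+$ and $\mathcal A^-$ be the subalgebras generated by the coefficients of $E(u)$ and of $F(u)$, respectively.

Both $P$ and $Q$ are fixed by the simultaneous supertransposition of the two factors. So $t_{ab}(u)\mapsto(-1)^{\bar a\bar b+\bar b}t_{ba}(u)$ defines an anti-automorphism $\tau$, in the sense that $\tau(xy)=(-1)^{|x||y|}\tau(y)\tau(x)$. By uniqueness of the Gauss decomposition, $\tau$ fixes $h_a(u)$ and sends $e_{ab}(u)$ to $\pm f_{ba}(u)$, cf.~\cite[Lemma~4.1]{m}.

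For a series $e(u)$, we write $\nabla e(u,v)=\frac{e(u)-e(v)}{u-v}$. We also define $e[\phi]$, linearly in $\phi\in\BC[x]$, by $e[x^r]=e^{(r+1)}$. Rational functions are expanded in $u^{-1}$ and $v^{-1}$ with polynomial coefficients in $x$. If $e(u)$ has no constant term, then
\[
 e\Big[\frac1{v-x}\Big]=e(v),\qquad e\Big[\frac1{(u-x)(v-x)}\Big]=-\nabla e(u,v).
\]

\subsection{Pivots of the $R$-matrix}

Order the basis $v_a\otimes v_b$ lexicographically. Let $d_{ab}(u)$ be the entries of the diagonal factor in the Gauss decomposition of $R(u)$. Put $\kappa_a=\kappa-\sigma_1-\dots-\sigma_a$. Then $\kappa_\ell=-\frac12$ in type $B$, $\kappa_{\ell-1}=-2$ in type $C$, and $\kappa_{\ell-1}=0$ in type $D$.

\begin{Lem}\label{pivots}
If $b\neq a'$, then $d_{ab}(u)$ equals $1$, $1-\sigma_a/u$, $1-u^{-2}$ for $a<b$, $a=b$, $a>b$, respectively. If $a\leq\ell$, then $d_{aa'}(u)=1+\sigma_a/(u-\kappa_{a-1})$. If $a=\ell+1$, then $d_{aa'}(u)$ equals
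\[
 \frac{(u+1)(u-1/2)}{u(u+1/2)}\ \text{ in type }B,\qquad\frac{(u+1)(u-2)}{u^2}\ \text{ in type }C,\qquad\frac{u+1}u\ \text{ in type }D.
\]
\end{Lem}

\begin{proof}
We may treat each weight space of $V\otimes V$ separately. A space of nonzero weight is spanned by $v_a\otimes v_b$ and $v_b\otimes v_a$, and $Q$ vanishes on it. This gives the first claim.

On the span of the vectors $w_a=v_a\otimes v_{a'}$, we have $Pw_a=\sigma_aw_{a'}$, while $Q$ has rank one and diagonal entries $\sigma_a$. Hence the first pivot is $1+\sigma_1/(u-\kappa)$. The Schur complement, restricted to $w_2,\dots,w_{2'}$, has the same form as $R(u)$ with $\kappa_1$ in place of $\kappa$. Iterating gives the second claim. In type $B$ we end with the number $1-\frac1u+\frac1{u+1/2}$. In types $C$ and $D$, the complement on $w_\ell,w_{\ell'}$ is, respectively,
\[
 \frac{u+1}{u+2}\begin{pmatrix}1&2/u\\2/u&1\end{pmatrix}\qquad\text{and}\qquad\frac{u+1}u\begin{pmatrix}1&0\\0&1\end{pmatrix}.\qedhere
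\]
\end{proof}

For $a\leq\ell+1$, put $g_{aj}=d_{ap_j}/d_{aq_j}$. By Lemma~\ref{pivots},
\begin{equation}\label{g}
 g_{aj}(u)=1-\frac{(\eps_a,\alpha_j)}u,
\end{equation}
with two exceptions:
\begin{equation}\label{gexc}
 g_{\ell+1,\ell-1}(u)=\frac{u-1}{u-2}\ \text{ in type }C,\qquad g_{\ell+1,\ell}(u)=\frac{(u-1)(u+1/2)}{u(u-1/2)}\ \text{ in type }B.
\end{equation}
Next, put $G_{ij}=g_{q_ij}/g_{p_ij}$. For $i<j$ we find $G_{ij}(u)=(u+b_{ij})/u$ and $G_{ji}(u)=u/(u-b_{ij})$, except that $G_{\ell-1,\ell}(u)=G_{\ell,\ell-1}(u)=(u-1)/(u-\sigma_{\ell-1})$ in type $D$. Set $c_1=0$ and $c_{i+1}=c_i+b_{i,i+1}/2$, except that $c_\ell=c_{\ell-1}$ in type $D$. Including the case $i=j$, we obtain
\begin{equation}\label{G}
 G_{ij}(u+c_i-c_j)=\begin{cases}\dfrac{(u-1)(u+1/2)}{(u+1)(u-1/2)}&\text{if $i=j$ is black},\\[3mm] \dfrac{u+b_{ij}/2}{u-b_{ij}/2}&\text{otherwise}.\end{cases}
\end{equation}
In particular, $G_{ij}(u)G_{ji}(-u)=1$.

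\section{Relations among the Gauss currents}\label{sec:rel}

All computations in this section take place in $\Xr$.

\subsection{Diagonal currents}

The next result is the main step of the proof.

\begin{Prop}\label{key}
(a) We have $[h_a(u),h_b(v)]=0$ for all $a,b$.

\noindent(b) In type $D$, we have $e_{\ell\ell'}(u)=0=f_{\ell'\ell}(u)$.

\noindent(c) If $q=p+1$, or if $(p,q)=(p_\ell,q_\ell)$, then
\begin{equation}\label{conj}
 h_a(u)^{-1}\,e_{pq}[\phi]\,h_a(u)=e_{pq}\Big[\frac{d_{ap}(u-x)}{d_{aq}(u-x)}\,\phi\Big].
\end{equation}
\end{Prop}

\begin{proof}
We work with power series in $u^{-1}$ whose coefficients are Laurent series in $v^{-1}$, and expand $R=R(u-v)$ accordingly. View both sides of~\eqref{RTT} as matrices with respect to the first tensor factor, with entries in $\End V\otimes\Xr$. Then $T_2(v)$ is the scalar matrix with diagonal entry $T(v)$, and~\eqref{RTT} reads
\[
 \big(R\,F_1(u)\big)\cdot\big(H_1(u)E_1(u)T_2(v)\big)=\big(T_2(v)F_1(u)H_1(u)\big)\cdot\big(E_1(u)\,R\big).
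\]
The second factor on the left is upper triangular, and the first factor on the right is lower triangular. The matrices $RF_1(u)$ and $E_1(u)R$ are $1+O(u^{-1})$, so they have Gauss decompositions. Let $L_a$ and $U_a$ be the entries of their respective diagonal factors. Comparing the diagonal Gauss factors of the two sides, we get
\begin{equation}\label{LU}
 L_a\,h_a(u)\,T(v)=T(v)\,h_a(u)\,U_a .
\end{equation}

Now $L_a$ is itself a matrix, with entries in $\mathcal A^-[v][[u^{-1}]]$. Since $R$ preserves weights, its $(b,c)$ entry has weight $\eps_b-\eps_c$. In the lexicographic order we have $\eps_1>\eps_2>\dots>\eps_{1'}$, so $\mathcal A^-$ is generated by elements of negative weight. Hence $L_a$ is lower triangular, and its diagonal is found by setting $F=1$. This diagonal is therefore $D_a=\diag\big(d_{ab}(u-v)\big)_b$. In the same way, $U_a$ is upper triangular with entries in $\mathcal A^+[v][[u^{-1}]]$ and with diagonal $D_a$.

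Writing $h=h_a(u)$, we deduce from~\eqref{LU} that
\[
 h^{-1}T(v)h=\big(h^{-1}L_ah\,F(v)D_a^{-1}\big)\cdot H(v)\cdot\big(D_aE(v)U_a^{-1}\big).
\]
The right side is a Gauss decomposition. By uniqueness,
\[
 h^{-1}H(v)h=H(v),\qquad h^{-1}E(v)h=D_aE(v)U_a^{-1}.
\]
This proves (a). For $q=p+1$, the second equality gives
\[
 h^{-1}e_{pq}(v)h=\frac{d_{ap}(u-v)}{d_{aq}(u-v)}\,e_{pq}(v)+d_{ap}(u-v)\,(U_a^{-1})_{pq}.
\]
The last term contains no negative powers of $v$. Taking the negative powers of $v$ on both sides gives~\eqref{conj}.

It remains to consider type $D$. Apply~\eqref{conj} with $a=p=\ell$, $q=\ell'$ and $\phi=1$. Since $d_{\ell\ell}/d_{\ell\ell'}=1-2/(u+1)$, we get
\[
 h^{-1}e^{(1)}_{\ell\ell'}h=e^{(1)}_{\ell\ell'}-2e_{\ell\ell'}(u+1).
\]
But $e^{(1)}_{\ell\ell'}=F_{\ell\ell'}=0$. This proves (b) for $e$, and $\tau$ gives (b) for $f$. Hence $\mathcal A^+$ is generated by elements with weights in $\Gamma^+$. As $2\eps_\ell=\alpha_\ell-\alpha_{\ell-1}\notin\Gamma^+$, we have $(U_a^{-1})_{\ell\ell'}=0$. So the computation above also applies to $(p,q)=(\ell-1,\ell+1)$.
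\end{proof}

Thus, in all types, $\mathcal A^\pm$ is generated by elements with weights in $\pm\Gamma^+$. Using $\tau$ for the second formula below, we have, for $a\leq\ell+1$,
\begin{gather}
 e_j[\phi]\,h_a(u)=h_a(u)\,e_j[g_{aj}(u-x)\phi],\qquad h_a(u)\,f_j[\phi]=f_j[g_{aj}(u-x)\phi]\,h_a(u),\label{he}\\
 e_j[\phi]\,k_i(u)=k_i(u)\,e_j[G_{ij}(u-x)\phi].\label{ke}
\end{gather}

\subsection{Mixed relations}

Fix $i$ and write $(p,q)=(p_i,q_i)$, so that $e_i^{(1)}=t_{pq}^{(1)}$. For an even matrix $M$, put
\[
 (\delta M)_{ab}=(-1)^{|i|\bar a}\,[e_i^{(1)},M_{ab}].
\]
This is the ordinary commutator with the matrix $\diag\big((-1)^{|i|\bar a}e_i^{(1)}\big)_a$, so $\delta$ is a derivation. The coefficient of $u^{-1}$ in~\eqref{RTTc} says that
\[
 \delta T=JT-TJ,\qquad J=(-1)^{\bar p\bar q}\sE_{qp}-\sigma_q\theta_p\theta_q\,\sE_{p'q'},
\]
where $J$ is an ordinary numerical matrix. Note that $J_{qp}=(-1)^{|i|\bar q}\lambda_i$. Substituting $T=FHE$, we get
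\begin{equation}\label{cov}
 F^{-1}(\delta F)H+\delta H+H(\delta E)E^{-1}=F^{-1}JF\,H-H\,EJE^{-1}.
\end{equation}

\begin{Prop}\label{ef}
We have $[e_i(u),f_j(v)]=\delta_{ij}\lambda_i\nabla k_i(u,v)$.
\end{Prop}

\begin{proof}
Take the $(q_j,p_j)$ entry of~\eqref{cov}. By Proposition~\ref{key}(b), the left side gives $(\delta F)_{q_jp_j}h_{p_j}$. The entries of $F^{-1}JF$ and $EJE^{-1}$ have weight $\alpha_i-\alpha_j\notin\pm\Gamma^+$, and their coefficients lie in $\mathcal A^-$ and $\mathcal A^+$. So both entries equal the constant $\delta_{ij}J_{qp}$. Hence
\begin{equation}\label{ef1}
 [e_i^{(1)},f_j(v)]=\delta_{ij}\lambda_i\big(1-k_i(v)\big).
\end{equation}
In particular, $[e_i^{(1)},f_j[\phi]]$ commutes with $h_p(u)$ for every $\phi$. By~\eqref{g}, we have $g_{pi}(u)=1-c/u$ with $c\neq0$. Conjugating by $h_p(u)$ and using~\eqref{he}, we obtain
\[
 \big[e_i^{(1)}-c\,e_i(u),\,f_j[\phi]\big]=\big[e_i^{(1)},\,f_j[g_{pj}(u-x)\phi]\big].
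\]
Take $\phi=1/(v-x)$. For $i\neq j$ we get $[e_i(u),f_j(v)]=0$. For $i=j$ we get $[e_i(u),f_i(v)]=-[e_i^{(1)},\nabla f_i(u,v)]$, and~\eqref{ef1} finishes the proof.
\end{proof}

\subsection{Quadratic relations}

We use the following vanishing criterion.

\begin{Lem}\label{nosing}
If $Z\in\Xr$ has weight in $\Gamma^+$ and supercommutes with all $f_i^{(r)}$, then $Z=0$.
\end{Lem}

\begin{proof}
Suppose $Z\neq0$. Take its leading term in $U(\fa[z])$, and then the symbol $Z_0$ of the latter in the supersymmetric algebra $S(\fa[z])$. Then $Z_0$ is killed by $\ad(x_{-\beta}z^n)$ for all positive roots $\beta$ and all $n$. Because of its weight, $Z_0$ depends on some variable $x_\beta z^r$ with $\beta$ positive. Let $n$ exceed all exponents of $z$ in $Z_0$. The part of $\ad(x_{-\beta}z^n)Z_0$ that involves $\fh z^{r+n}$ is $[x_{-\beta},x_\beta]z^{r+n}\cdot\partial Z_0/\partial(x_\beta z^r)$. This is nonzero, a contradiction.
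\end{proof}

Define $\langle\phi\rangle_{ij}$, linearly in $\phi\in\BC[x,y]$, by $\langle x^ry^s\rangle_{ij}=e_i^{(r+1)}e_j^{(s+1)}$.

\begin{Prop}\label{ee}
If $\phi,\psi\in\BC[x,y]$ satisfy $\phi=G_{ij}(x-y)\psi$, then
\[
 \langle\phi(x,y)\rangle_{ij}=(-1)^{|i||j|}\langle\psi(y,x)\rangle_{ji}.
\]
\end{Prop}

\begin{proof}
Let $Z$ be the difference of the two sides, and let $\Res$ denote the coefficient of $u^{-1}$. Proposition~\ref{ef} says that $[e_i^{(r+1)},f_n^{(s+1)}]=-\delta_{in}\lambda_i\Res u^{r+s}k_i(u)$. Therefore
\begin{align*}
 [Z,f_n^{(s+1)}]={}&-\delta_{in}(-1)^{|i||j|}\lambda_i\Res u^s\Big(k_i(u)\,e_j[\phi(u,x)]-e_j[\psi(u,x)]\,k_i(u)\Big)\\
 &-\delta_{jn}\lambda_j\Res u^s\Big(e_i[\phi(x,u)]\,k_j(u)-k_j(u)\,e_i[\psi(x,u)]\Big).
\end{align*}
Both parentheses vanish by~\eqref{ke} and $G_{ij}(u)G_{ji}(-u)=1$. Now apply Lemma~\ref{nosing}.
\end{proof}

For $i=j$, Proposition~\ref{ee} and~\eqref{G} show that, for every symmetric polynomial $\omega(x,y)$,
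\begin{equation}\label{eeii}
 \langle\zeta_i\,\omega\rangle_{ii}=0,\qquad\zeta_i=\begin{cases}x-y+b_{ii}/2&\text{if $\alpha_i$ is even},\\ 1&\text{if $\alpha_i$ is isotropic},\\ (x-y-1)(x-y+1/2)&\text{if $i$ is black}.\end{cases}
\end{equation}

\subsection{Cubic relations at the black node}

The presentation of~\cite{ft} contains one more family of relations. We verify it now, together with the cubic relation for $\osp(1|2)$. In type $B_1$, put
\[
 e'(v)=-e_\ell(v)^2-[e_\ell(v),e_\ell^{(1)}],\qquad e''(v)=-[e_{\ell-1}(v),e_\ell^{(1)}],\qquad e'''(v)=\big[[e_{\ell-1}(v),e_\ell^{(1)}],e_\ell^{(1)}\big],
\]
where the last two series are defined for $\ell\geq2$.

\begin{Prop}\label{cubic}
In type $B_1$ we have
\begin{equation}\label{cub}
 [e'(v),e_\ell^{(1)}]=e_\ell(v)e'(v).
\end{equation}
If $\ell\geq2$, then, with $\hat v=v-3/2$, we also have
\begin{equation}\label{add}
 [e_{\ell-1}^{(1)},e'(v)]=-e'''(v)-e'''(\hat v)+e_{\ell-1}(v)e'(v)+e'(v)e_{\ell-1}(\hat v)-\sigma_{\ell-1}e_\ell(v)e''(\hat v).
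\end{equation}
\end{Prop}

\begin{proof}
In type $B$, the matrix $J$ is supported on the subdiagonal. Hence $EJE^{-1}-J-K$ is strictly upper triangular, where $K$ is the diagonal part of $EJ-JE$. The strictly upper triangular part of~\eqref{cov} gives
\begin{equation}\label{dE}
 \delta E=(J+K)E-EJ,\qquad\delta(E^{-1})=JE^{-1}-E^{-1}(J+K).
\end{equation}
Relabel the matrix indices $\ell-1,\dots,\ell+3$ as $1,\dots,5$, and put $\sigma=\sigma_{\ell-1}$ and $w=e_\ell^{(1)}$.

For $i=\ell$ we have $J=\sE_{32}-\sE_{43}$. Rows $2$ and $1$ of the first formula in~\eqref{dE} give
\[
 -[w,e_{23}]=e_{23}^2+e_{24},\quad-[w,e_{24}]=e_{23}e_{24},\quad\sigma[w,e_{12}]=-e_{13},\quad\sigma[w,e_{13}]=e_{14}.
\]
So $e_{24}=e'$, $e_{13}=e''$, $e_{14}=e'''$, and~\eqref{cub} holds. For $i=\ell-1$ we have $J=\sigma\sE_{21}+\sE_{54}$, and the $(2,4)$ entry gives
\begin{equation}\label{add1}
 [e_{12}^{(1)},e_{24}]=-e_{14}+e_{12}e_{24}+\sigma e_{25}.
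\end{equation}

It remains to express $e_{25}$. Conjugate the equality $e_{45}^{(1)}=\sigma e_{12}^{(1)}$, which holds in $\fg$, by $h_{\ell-1}(u)$. By Lemma~\ref{pivots}, the ratio in~\eqref{conj} is $1-\sigma/(u+3/2)$ for $e_{45}$ and $1-\sigma/u$ for $e_{12}$. Hence $e_{45}(v)=\sigma e_{12}(\hat v)$. Let $\tilde e_{ab}$ be the entries of $E^{-1}$. For $i=\ell$, column $5$ of the second formula in~\eqref{dE} gives $\tilde e_{35}=[w,\tilde e_{45}]$ and $\tilde e_{25}=[w,\tilde e_{35}]$. Therefore
\[
 \tilde e_{45}(v)=-\sigma e_{12}(\hat v),\qquad\tilde e_{35}(v)=e_{13}(\hat v),\qquad\tilde e_{25}(v)=\sigma e_{14}(\hat v).
\]
The $(2,5)$ entry of $EE^{-1}=1$ is $e_{25}=-\tilde e_{25}-e_{23}\tilde e_{35}-e_{24}\tilde e_{45}$. Substituting it into~\eqref{add1} gives~\eqref{add}.
\end{proof}

\section{Drinfeld orthosymplectic Yangians}\label{sec:dr}

We now state the two presentations and assemble their proofs. The \emph{mirror image} of a relation among the $e$'s and $h$'s is obtained by replacing each $e_i$ with $f_i$ and reversing all products, with the Koszul sign.

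\subsection{The extended Yangian}

Let $X$ be the superalgebra generated by the coefficients of series $e_i(u),f_i(u)$ of parity $|i|$ without constant term ($1\leq i\leq\ell$), and of even series $h_a(u)$ with constant term $1$ ($1\leq a\leq\ell+1$). Define $k_i(u)$ by~\eqref{currents}. The defining relations are (X1) below, together with (X2)--(X6) and their mirror images.

\smallskip\noindent(X1) $[h_a(u),h_b(v)]=0$ and $[e_i(u),f_j(v)]=\delta_{ij}\lambda_i\nabla k_i(u,v)$.

\smallskip\noindent(X2) $[h_a(u),e_j(v)]=-(\eps_a,\alpha_j)\,h_a(u)\nabla e_j(u,v)$, with three exceptions for $h=h_{\ell+1}(u)$:
\begin{align*}
 [h,e_{\ell-1}(v)]&=h\,\nabla e_{\ell-1}(u-2,v)&&\text{in type }C,\\
 [h,e_\ell(v)]&=\tfrac12h\,\nabla e_\ell(u,v)-\tfrac12\nabla e_\ell(u-1,v)\,h&&\text{in type }B_0,\\
 [h,e_\ell(v)]&=h\big(\nabla e_\ell(u,v)-\nabla e_\ell(u-\tfrac12,v)\big)&&\text{in type }B_1.
\end{align*}

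\noindent(X3) $[e_i(u),e_i(v)]=\frac{b_{ii}}2(u-v)\big(\nabla e_i(u,v)\big)^2$ if $i$ is not black. If $i$ is black and $e=e_i$, then
\begin{equation}\label{black}
 [e(u),e(v)]=-[\nabla e(u,v),e^{(1)}]+\frac{e(u)e(v)-e(v)e(u)}{2(u-v)}-\frac12\big(\nabla e(u,v)\big)^2.
\end{equation}

\noindent(X4) For $i<j$ and $r,s\geq1$,
\[
 [e_i^{(r+1)},e_j^{(s)}]-[e_i^{(r)},e_j^{(s+1)}]=\begin{cases}e_i^{(r)}e_j^{(s)}-e_j^{(s)}e_i^{(r)}&\text{in type $D$, if $i=\ell-1$ and $\sigma_{\ell-1}=-1$},\\ -b_{ij}\,e_i^{(r)}e_j^{(s)}&\text{otherwise}.\end{cases}
\]

\noindent(X5) $S(e_1^{(1)},\dots,e_\ell^{(1)})=0$ for $S\in\mathcal S$.

\smallskip\noindent(X6) In type $B_1$: the relation~\eqref{add} if $\ell\geq2$, and the relation~\eqref{cub} if $\ell=1$.

\begin{Rem}\label{signs1}
These are the relations of~\cite[\S6.1]{ft}, with (X4) written in modes and with $e'$ substituted into~\eqref{black}. There are three differences. The relation~\eqref{cub} for $\osp(1|2)$ is derived in~\cite[\S5.1]{ft}, but is not among the defining relations there. The mirror image of the second case of (X4) is printed there without its factor $(-1)^{|i||j|}$. The last term of the mirror image of~\eqref{add} is printed without its factor $\sigma_{\ell-1}$. Both signs are forced by $\tau$.
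\end{Rem}

\begin{Thm}\label{mainX}
Sending each generator to the Gauss coefficient of the same name defines an isomorphism $\Upsilon\colon X\to\Xr$. This remains true if~\eqref{add} and its mirror image are omitted.
\end{Thm}

\begin{proof}
We first check the relations in $\Xr$. Those to be mirrored are homogeneous in each $e_i$, so $\tau$ takes care of the mirror images. Relations (X1) are Propositions~\ref{key}(a) and~\ref{ef}. Relations (X5) hold in $\fg\subset\Xr$, and (X6) is Proposition~\ref{cubic}.

Relations (X2) are~\eqref{he} with $\phi=1/(v-x)$, by~\eqref{g} and~\eqref{gexc}. In type $B_1$ we use $g_{\ell+1,\ell}(u)=1+\frac1u-\frac1{u-1/2}$. For the exception in type $B_0$, take instead $\phi=\big(1+\frac1{2(u-1-x)}\big)\frac1{v-x}$ and use $g_{\ell+1,\ell}(u)\big(1+\frac1{2(u-1)}\big)=1+\frac1{2u}$.

For (X3), put $\Pi=(u-x)(u-y)(v-x)(v-y)$. The difference of the two sides is $\langle\zeta_i\omega\rangle_{ii}$, where $\omega$ equals
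\[
 -\frac{u-v}\Pi,\qquad\frac1{(u-x)(v-y)}+\frac1{(v-x)(u-y)},\qquad-\frac1\Pi
\]
in the even, isotropic and black cases, respectively. It vanishes by~\eqref{eeii}. Relations (X4) are Proposition~\ref{ee} with $\psi=(x-y+1)x^{r-1}y^{s-1}$ in the first case and $\psi=(x-y)x^{r-1}y^{s-1}$ in the second. Thus $\Upsilon$ is a homomorphism.

Now filter $X$ by giving degree $r-1$ to each generator with superscript $r$, and mark leading terms by a tilde. To find the top degree part of a relation, give $u$ and $v$ degree $1$, so that $e_i$, $f_i$ and $h_a-1$ have degree $-1$. Then $\tilde k_i^{(r)}=\tilde h_{q_i}^{(r)}-\tilde h_{p_i}^{(r)}$, and all cases of (X2) give
\[
 [\tilde h_a^{(r+1)},\tilde e_j^{(s+1)}]=(\eps_a,\alpha_j)\,\tilde e_j^{(r+s+1)}.
\]
Relations (X3)--(X5) give~\eqref{L2}, and~\eqref{cub} gives~\eqref{L3}. Hence the elements $\tilde e_i^{(r+1)}$, $\lambda_i^{-1}\tilde f_i^{(r+1)}$, $-\tilde k_i^{(r+1)}$ satisfy the relations of $\fL$. We have not used~\eqref{add} here.

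By Propositions~\ref{current} and~\ref{pbw}, these elements generate a Lie subalgebra of $\gr X$ which $\gr\Upsilon$ maps isomorphically onto $\fg[z]$. The $\tilde h_1^{(r+1)}$ commute with each other and normalize this subalgebra. Their images $(\sigma_1F_{11}+\mathsf c)z^r$ form a basis of a complement to $\fg[z]$ in $\fa[z]$. Since the $\tilde h_1^{(r)}$ and $\tilde k_i^{(r)}$ span all $\tilde h_a^{(r)}$, we obtain a surjection $U(\fa[z])\to\gr X$. Its composition with $\gr\Upsilon$ is the isomorphism of Proposition~\ref{pbw}. So $\gr\Upsilon$ is bijective, and hence so is $\Upsilon$.
\end{proof}

\subsection{The Yangian}

Let $Y$ be the superalgebra generated by $\sx^\pm_{i,r}$ of parity $|i|$ and even $\sk_{i,r}$, where $1\leq i\leq\ell$ and $r\geq0$. Put $\sx_i^\pm(u)=\sum_r\sx^\pm_{i,r}u^{-r-1}$ and $\sk_i(u)=1+\sum_r\sk_{i,r}u^{-r-1}$. The defining relations are the following.

\smallskip\noindent(Y1) $[\sk_{i,r},\sk_{j,s}]=0$, \ $[\sx^+_{i,r},\sx^-_{j,s}]=\delta_{ij}\sk_{i,r+s}$, \ $[\sk_{i,0},\sx^\pm_{j,s}]=\pm b_{ij}\sx^\pm_{j,s}$.

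\smallskip\noindent(Y2) Unless $i=j$ is black,
\[
 [\sk_{i,r+1},\sx^\pm_{j,s}]-[\sk_{i,r},\sx^\pm_{j,s+1}]=\pm\tfrac{b_{ij}}2\{\sk_{i,r},\sx^\pm_{j,s}\},\qquad
 [\sx^\pm_{i,r+1},\sx^\pm_{j,s}]-[\sx^\pm_{i,r},\sx^\pm_{j,s+1}]=\pm\tfrac{b_{ij}}2\{\sx^\pm_{i,r},\sx^\pm_{j,s}\}.
\]

\noindent(Y3) $S(\sx^\pm_{1,0},\dots,\sx^\pm_{\ell,0})=0$ for $S\in\mathcal S$.

\smallskip\noindent(Y4) In type $B_1$: the relation
\[
 [\sk_\ell(u),\sx_\ell^-(v)]=-\sk_\ell(u)\Big(\tfrac13\nabla\sx^-_\ell(u-\tfrac12,v)+\tfrac23\nabla\sx^-_\ell(u+1,v)\Big);
\]
the relations~\eqref{black} and (X6), with $e_\ell(v)$ replaced by $\sx^-_\ell(v)$ and $e_{\ell-1}(v)$ by $\sx^-_{\ell-1}(v+\frac12)$; and the mirror images of all these, with $\sx^+$ in place of $\sx^-$.

\begin{Thm}\label{mainY}
The assignment
\[
 \sx_i^+(u)\mapsto f_i(u+c_i),\qquad\sx_i^-(u)\mapsto(-1)^{|i|}\lambda_i^{-1}e_i(u+c_i),\qquad\sk_i(u)\mapsto k_i(u+c_i)
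\]
defines an isomorphism $Y\to\Yr$. This remains true if the relations coming from~\eqref{add} are omitted.
\end{Thm}

\begin{Rem}\label{signs2}
This is the theorem of~\cite[\S6.2]{ft}, where the amendments concerning~\eqref{cub} and~\eqref{add} apply again. In addition, in type $D$ the image of $\sx_\ell^-(u)$ carries the sign $\sigma_{\ell-1}$, as (Y1) requires, rather than the printed sign $\sigma_\ell$.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{mainY}]
We denote the images in $\Xr$ by the same symbols. Shifting the argument of $e_j$ by $c_j$ replaces the variable $x$ by $x-c_j$. So~\eqref{ke} and Proposition~\ref{ee} hold for $\sk_i$ and $\sx_j^-$, with $G_{ij}$ replaced by the right side of~\eqref{G}. Unless $i=j$ is black, we get
\[
 \sx^-_j\big[(u-x-\tfrac{b_{ij}}2)x^s\big]\,\sk_i(u)=\sk_i(u)\,\sx^-_j\big[(u-x+\tfrac{b_{ij}}2)x^s\big].
\]
Its coefficients are the relations between $\sk_i$ and $\sx^-_j$ in (Y1) and (Y2). Proposition~\ref{ee} with $\psi=(x-y-b_{ij}/2)x^ry^s$ gives the second relation of (Y2) for $\sx^-$.

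At the black node, $G_{\ell\ell}(u)=1-\frac{1/3}{u-1/2}-\frac{2/3}{u+1}$ gives the first relation of (Y4), whose coefficient of $u^{-1}$ is the remaining case of (Y1) for $\sx^-$. The relations~\eqref{black} and (X6) carry over, since $c_1=0$ and $c_\ell=c_{\ell-1}+\frac12$ for $\ell\geq2$. The rest follows from (X1), (X5) and $\tau$. So we have a homomorphism $Y\to\Xr$.

Filter $Y$ by the second index of its generators. The leading terms of $(-1)^{|i|}\lambda_i\sx^-_{i,r}$, $\lambda_i^{-1}\sx^+_{i,r}$, $-\sk_{i,r}$ satisfy the relations of $\fL$, again without using~\eqref{add}. By Proposition~\ref{current}, we get a surjection $U(\fg[z])\to\gr Y$. Its composition with $\gr Y\to\gr\Xr$ is the inclusion $U(\fg[z])\subset U(\fa[z])$. Hence $Y$ embeds into $\Xr$, and multiplication gives an isomorphism of vector spaces
\[
 \BC[h_1^{(1)},h_1^{(2)},\dots]\otimes Y\simeq\Xr.
\]
The automorphism $T(u)\mapsto\varphi(u)T(u)$ fixes $Y$ pointwise and multiplies $h_1(u)$ by $\varphi(u)$. A polynomial in the $h_1^{(r)}$ that is invariant under all these substitutions is constant. Therefore $Y=\Yr$.
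\end{proof}

\appendix
\section{The cubic relation for $\osp(1|2)$}\label{app}

Here $\fg=\osp(1|2)$, and we drop the node index.

\begin{Prop}
Theorems~\ref{mainX} and~\ref{mainY} fail if~\eqref{cub} and its mirror image are omitted.
\end{Prop}

\begin{proof}
Let $\widetilde X$ be defined by (X1), (X2) and the mirror image of (X2). These relations rewrite each word as a combination of words in which the $f$'s come first, then the $h$'s in a fixed order, and then the $e$'s. Each step transposes two letters, up to terms with a smaller sum of superscripts. An overlap of two rules involves at most one $e$ and one $f$. Ordered words of this kind are linearly independent in $\Xr$ by Proposition~\ref{pbw}, so all overlaps resolve. By the diamond lemma~\cite{b}, $\widetilde X=\widetilde X^-\otimes\widetilde X^0\otimes\widetilde X^+$, where $\widetilde X^+$ is free on the $e^{(r)}$ and $\widetilde X^-$ is free on the $f^{(r)}$.

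Let $I^+\subset\widetilde X^+$ be the ideal generated by the elements $\langle\zeta\omega\rangle$ with $\omega$ symmetric, as in~\eqref{eeii}. It contains the coefficients of~\eqref{black}. The span of these generators is stable under conjugation by $h_a(u)$, by~\eqref{he}. They supercommute with all $f^{(r)}$, by the computation in the proof of Proposition~\ref{ee}, which is valid in $\widetilde X$. The same holds for the mirror ideal $I^-\subset\widetilde X^-$. Hence $\widetilde X^-\widetilde X^0I^++I^-\widetilde X^0\widetilde X^+$ is an ideal of $\widetilde X$, and it meets $\widetilde X^+$ in $I^+$. The quotient by this ideal satisfies (X1)--(X5), and thus also the relations of $Y$ other than the cubic ones.

The coefficient of $v^{-2}$ in~\eqref{cub} is $[e^{(2)},(e^{(1)})^2]=2(e^{(1)})^3$. It suffices to show that this fails in $\widetilde X^+/I^+$. Let $\widetilde X^+$ act on a space with basis $w_0,\dots,w_3$ by $e[\phi]w_n=\phi(-n/2)w_{n+1}$, where $w_4=0$. Since $\zeta$ vanishes for $x-y=-1/2$, the ideal $I^+$ acts by zero. The two sides of the relation send $w_0$ to $-w_3$ and $2w_3$, respectively.
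\end{proof}

\end{document}
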